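\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Self-contact of an inextensible filament]{Finite-Time Self-Contact for an Open Inextensible Filament in 2D Stokes Flow}
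\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an inextensible elastic filament with two free ends relax in a 2D Stokes fluid, with no slip and no external force. This problem is locally well-posed, and its solutions continue for as long as the filament stays away from itself. We prove that the filament can touch itself in finite time. Arbitrarily close to any curve whose tip rests transversally on its own side, there is an open set of embedded initial data for which the tip hits the side. As a consequence, we find the sharp energy threshold for global existence. A filament of length $L$ with bending energy at most $\varpi^*/(2L)$, where $\varpi^*=28.109\ldots$, exists for all time and straightens, and this fails for every larger constant. The proof rests on estimates for the static tension determination problem that are uniform as the gap closes.
\end{abstract}

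\maketitle

\section{Introduction}

\subsection{Motivation and Model Formulation}
A viscous fluid with the no-slip condition tends to keep immersed structures apart. A rigid disk falling toward a wall never reaches it \cite{H}, and a beam bounding a 2D channel never touches the bottom \cite{GH,Liu}. Collision does occur for a rigid body with a sufficiently sharp tip that is driven onto a wall by gravity \cite{GVH}. For a flexible filament, the corresponding question is whether it can touch itself. We study this question for an open inextensible filament that moves only under its own bending force.

Identify $\R^2$ with $\C$, and write $a\cdot b=\re(a\bar b)$ and $\nabla^\perp=i\nabla$. The filament is a curve $X(s,t)$, where $s\in[0,L]$ is a material coordinate that also measures arclength. Its tangent, normal, curvature and bending energy are
\begin{equation*}
\tau=\p_sX=e^{i\theta},\qquad n=i\tau,\qquad \kappa=\p_s\theta,\qquad E(X)=\frac12\int_0^L\kappa^2ds .
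\end{equation*}
With unit viscosity and unit bending modulus, the equations of motion are
\begin{align}
-\Delta u+\nabla p&=\int_0^L\p_sN\,\delta_{X(s,t)}\,ds,\qquad \nabla\cdot u=0\quad\text{in }\R^2,\label{e:stokes}\\
N&=\sigma\tau-(\p_s\kappa)n,\qquad \kappa=0,\ N=0\quad\text{at }s=0,L,\label{e:force}\\
\p_tX&=u(X,t),\qquad \abs{\p_sX}=1,\label{e:kin}
\end{align}
and $u\to0$ at infinity. Here $N$ is the internal force. The tension $\sigma$ is the Lagrange multiplier for the constraint in \eqref{e:kin}.

For a closed curve, Kuo, Lai, Mori and Rodenberg \cite{KLMR} isolated the static problem of finding $\sigma$. They showed that a tension which produces no flow must be a constant balanced by a pressure jump, so that $\sigma$ is determined unless the curve is a circle. Local well-posedness of the dynamic problem for closed curves followed in \cite{GKM}.

The work closest to ours is that of Zhou \cite{Z} on the open filament. It establishes local well-posedness, proves global existence and straightening below an explicit energy level, and shows that a solution can break down only by losing the arc-chord condition. These results leave open whether breakdown ever occurs. We show that it does, and we find the exact energy at which it begins.

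\subsection{Finite-Time Self-Contact}
Let
\begin{equation*}
\mc C=\{X\in H^2(0,L;\C):\abs{\p_sX}=1\},\qquad \abs{X}_*=\inf_{s\ne s'}\frac{\abs{X(s)-X(s')}}{\abs{s-s'}} .
\end{equation*}
We give $\mc C$ the $H^2$ topology. A curve $X\in\mc C$ is \emph{embedded} if it is injective, which is equivalent to $\abs X_*>0$. The quantity $\abs{X}_*$ is continuous in the $C^1$ norm. A norm without a subscript is an $L^2$ norm.

\begin{definition}[Energy solution]\label{d:sol}
An energy solution on $[0,T]$ is a map $X\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];C^1)$ with the following properties.
\begin{enumerate}
\item For every $t\in[0,T]$, the curve $X(t)$ belongs to $\mc C$ and is embedded.
\item For almost every $t$ we have $\kappa\in H^1_0(0,L)$, and there are $\sigma\in L^2(0,L)$ and a divergence free $u\in H^1_{\rm loc}(\R^2)$, with $\nabla u\in L^2$ and $u\to 0$ at infinity, such that $\p_tX=u\circ X$ and
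\begin{equation}\label{e:weak}
\int_{\R^2}\nabla u:\nabla\phi\,dx=-\int_0^L\big(\sigma\tau-(\p_s\kappa)n\big)\cdot\p_s(\phi\circ X)\,ds
\end{equation}
for all admissible $\phi$. A field $\phi\in H^1(\R^2)$ is admissible if it is divergence free, has compact support, and its trace $\phi\circ X$ lies in $H^1(0,L)$.
\item The function $D(t)=\norm{\nabla u(t)}$ is measurable, and for every $t\in[0,T]$
\begin{equation}\label{e:energy}
E(X(t))+\int_0^tD^2dt'\le E(X(0)).
\end{equation}
\end{enumerate}
\end{definition}

Identity \eqref{e:weak} is the usual variational form of \eqref{e:stokes}--\eqref{e:force}. We quote the following results in the case of finite-energy data.

\begin{theorem}[Zhou \cite{Z}]\label{t:zhou}
For every embedded $X_0\in\mc C$, problem \eqref{e:stokes}--\eqref{e:kin} has a unique maximal solution on an interval $[0,T_{\max})$, and it satisfies \eqref{e:energy} with equality. If $\inf_{t<T_{\max}}\abs{X(t)}_*>0$, then $T_{\max}=\infty$ and the solution converges exponentially to a straight filament.
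\end{theorem}

This solution is an energy solution on $[0,T]$ for each $T<T_{\max}$. Our estimates use only Definition \ref{d:sol}.

\begin{definition}[T-configuration]
A curve $X\in\mc C$ is a T-configuration if there is $s_*\in(0,L)$ such that $X(0)=X(s_*)$, the vectors $\tau(0)$ and $\tau(s_*)$ are linearly independent, and $X$ is injective on $(0,L]$.
\end{definition}

\begin{theorem}\label{t:main}
Let $X_*$ be a T-configuration and let $\eps>0$. There is a nonempty open set $\mc O\subset\mc C$ of embedded curves, all within distance $\eps$ of $X_*$ in $H^2$, such that the following hold for every $X_0\in\mc O$.
\begin{enumerate}
\item There is no energy solution on $[0,\eps]$ with initial value $X_0$. In particular, $T_{\max}\le\eps$.
\item As $t\to T_{\max}$, the solution converges in $C^1$ to a T-configuration.
\end{enumerate}
\end{theorem}

Since $\mc O$ is open, it contains smooth curves that are straight near both ends. No symmetry is imposed, and the bending energy stays bounded up to the moment of contact.

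We now describe the proof. Let $h$ be the gap between the tip and the side. If the two pieces were rigid, the drag on their relative motion would be of order $\abs{\log h}\,\abs{dh/dt}$. Since $\abs{\log h}$ is integrable, a fixed force would close the gap in finite time. In our problem, however, both pieces deform at every scale above $h$, the tip slides along the side, and the force contains the unknown tension.

Section \ref{s:static} treats these difficulties at a fixed time, with constants independent of $h$. We begin with the tension. As $h\to0$, the loop between the tip and the contact point behaves like a closed interface, and the mechanism of \cite{KLMR} applies to it: the flow controls the tension up to a constant, and this constant is controlled because the loop is not a circle. Next, inextensibility in two transversal directions gives a scale-invariant Hardy inequality for $u$, which is false for general fields in the plane. Finally, we test \eqref{e:weak} with a field modeled on Taylor's scraping flow \cite{T}.

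In Section \ref{s:contact} we construct a functional $\Psi$, which behaves like $h\abs{\log h}$, and whose time derivative equals the tested force up to $O(D)$. We then bend $X_*$ by an amount that is arbitrarily small in $H^2$, in such a way that the tip and the side press on each other with a large force $F$. The reaction to this force is spread over many scales. As long as there is no contact, the average of $D^2$ over a short time is then bounded independently of $F$. This drives $\Psi$ below its lower bound.

\begin{remark}
Testing the equations with a model flow in the gap and integrating in time is the method of Hillairet \cite{H} and G\'erard-Varet and Hillairet \cite{GVH} for rigid bodies. There, the shape of the gap is described by one number. Here, the functional $\Psi$ has to record the shape of the filament at all scales.
\end{remark}

\subsection{The Energy Threshold}
We use the following inequality of Miura \cite{M}. Every $H^2$ arc of length $l$ whose endpoints coincide satisfies
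\begin{equation}\label{e:miura}
l\int_0^l\kappa^2ds\ge\varpi^*=28.109\ldots
\end{equation}
Equality holds for one lobe of the figure-eight elastica. This lobe is planar and has no other self-intersection, and its two ends meet transversally.

\begin{theorem}\label{t:threshold}
Let $E_*=\varpi^*/(2L)$.
\begin{enumerate}
\item If $X_0\in\mc C$ is embedded and $E(X_0)\le E_*$, then $T_{\max}=\infty$ and the solution converges exponentially to a straight filament.
\item For every $\eps>0$ there is a nonempty open set of embedded $X_0\in\mc C$ with $E(X_0)<E_*+\eps$ for which the filament touches itself at a time $T_{\max}\le\eps$.
\end{enumerate}
\end{theorem}

The first item follows quickly from Theorem \ref{t:zhou} and \eqref{e:miura}. It takes the place of the sufficient condition of \cite{Z}, which reads $E(X_0)<\pi^2/4$ in the normalization used there. The main content is the second item. For local elastic flows of closed curves, optimal embeddedness thresholds were found by Miura, M\"uller and Rupp \cite{MMR}, also by perturbing an extremal curve near its contact point. In those flows there is no fluid to resist the approach.

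Theorem \ref{t:threshold} is proved in Section \ref{s:threshold}, and Section \ref{s:conclusion} lists some open questions. Two routine lemmas on traces and extensions are placed in Appendix \ref{s:app}.

\section{Static Estimates near a T-Configuration}\label{s:static}

\subsection{Geometry of the Gap}\label{s:geometry}
We first show how to perturb a T-configuration while prescribing the position of its tip.

\begin{lemma}\label{l:close}
Let $X$ be a T-configuration with tangent angle $\theta$. There are $\xi_1,\xi_2\in C_c^\infty(0,s_*)$ with the following property. If $\wt\theta\in H^1$, $Z\in\C$ and $\norm{\wt\theta-\theta}_\infty+\abs Z$ is small, then there are $c_1,c_2=O(\norm{\wt\theta-\theta}_\infty+\abs Z)$ such that the curve $\wt X$ with $\wt X(0)=X(0)$ and tangent angle $\wt\theta+c_1\xi_1+c_2\xi_2$ satisfies $\wt X(0)-\wt X(s_*)=Z$. If $Z=0$, then $\wt X$ is a T-configuration.
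\end{lemma}

\begin{proof}
The loop $X([0,s_*])$ is not straight, so we can choose $\xi_1,\xi_2$ such that the vectors $\int n\xi_j\,ds$ are independent. Apply the implicit function theorem to
\begin{equation*}
\int_0^{s_*}e^{i(\wt\theta+c_1\xi_1+c_2\xi_2)}ds=-Z .
\end{equation*}
The curve $\wt X$ is close to $X$ in $C^1$. Its two short arcs near $s=0$ and $s=s_*$ are transversal, so they meet at most once. By compactness there are no other self-intersections.
\end{proof}

Smooth functions that are constant near $0$, $s_*$ and $L$ are dense in $H^1$. By Lemma \ref{l:close}, it is therefore enough to prove Theorem \ref{t:main} when $X_*$ is smooth and is straight near these three points. We fix such an $X_*$, with angle $\theta_*$ and curvature $\kappa_*$, and functions $\xi_1,\xi_2$ for it. After a rigid motion and possibly a reflection, there are $\alpha\in(0,\pi)$ and $r_*>0$ such that
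\begin{equation*}
X_*(s)=se^{i\alpha}\quad(0\le s\le4r_*),\qquad X_*(s_*+s)=s\quad(\abs s\le4r_*),
\end{equation*}
and the rest of $X_*$ avoids the disk $B(0,3r_*)$. We take $\theta_*(s_*)=0$. Fix a compact interval $J_*\subset(0,s_*)$ on which $\kappa_*$ is not constant. Decreasing $r_*$, we may assume that $J_*$ and the supports of $\xi_1,\xi_2$ lie in $(4r_*,s_*-4r_*)$.

\emph{Until the end of Section \ref{s:contact}, the constants $c$, $C$, and those implied by $O(\cdot)$, depend only on $X_*$.} For a small $\delta_*>0$, also depending only on $X_*$, let
\begin{equation*}
\mc U=\{X\in\mc C:\norm{\theta-\theta_*}_\infty\le\delta_*,\ \norm\kappa\le\norm{\kappa_*}+1\}.
\end{equation*}
Let $X\in\mc U$. Then $\abs{\tau(s)-\tau(s')}\le C\abs{s-s'}^{1/2}$. We call $P=X(0)$ the \emph{tip}, $X([0,2r_*])$ the \emph{stem}, and $X([s_*-4r_*,s_*+4r_*])$ the \emph{wall}. No other part of the curve enters $B(P,r_*)$. The wall is a graph $y=\eta(x)$ with $\abs{\eta'}\le C\delta_*$. Define the \emph{gap} $h$ and the parameter $s_1$ of the wall point below the tip by
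\begin{equation*}
h=\im P-\eta(\re P),\qquad X(s_1)=P-ih .
\end{equation*}
The function $\im X(s)-\eta(\re X(s))$ is strictly increasing along the stem and is positive at $s=2r_*$. Hence $X$ is embedded exactly when $h>0$, and $X$ is a T-configuration when $h=0$.

From now on let $h>0$. Transversality gives
\begin{equation}\label{e:sep}
\abs{X(s)-X(s_1+s')}\ge c\,(h+s+\abs{s'})\qquad(0\le s\le2r_*,\ \abs{s'}\le 3r_*).
\end{equation}
Write $\tau_0=\tau(0)=e^{i\alpha_0}$, $\tau_1=\tau(s_1)=e^{i\alpha_1}$ and $n_j=i\tau_j$, where $\alpha_0$ is close to $\alpha$ and $\alpha_1$ is close to $0$. We use polar coordinates $(r,\vt)$ centered at $P$, with $e_r=e^{i\vt}$ and $e_\vt=ie_r$. We work at a length scale $\ell$ satisfying
\begin{equation}\label{e:scale}
4Kh\le\ell\le\ell_*,
\end{equation}
where $K$ is large and $\ell_*\le r_*/100$ is small, both depending only on $X_*$. Errors are measured by
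\begin{equation}\label{e:eps}
\eps_h(r)=\frac hr+r^{1/2},\qquad\text{which satisfies}\quad\int_{h/3}^{r_*}(\eps_h+\eps_h^2)\frac{dr}r\le C .
\end{equation}

We sample the wall at the points
\begin{equation}\label{e:Qpm}
Q_\pm(s)=x_\pm(s)+i\eta(x_\pm(s)),\qquad x_\pm(s)=\re X(s)\pm2s .
\end{equation}
A \emph{branch} is one of the following curves $Q(s)$, $0\le s\le4\ell$:
\begin{equation*}
X(s),\ X(2s)\quad(\text{type }0),\qquad X(s_1\pm s),\ Q_\pm(s),\ Q_\pm(2s)\quad(\text{type }\pm).
\end{equation*}
Put $q_0=\tau_0$ and $q_\pm=\pm\tau_1$. For a branch of type $j$, the vector $Q'(0)$ is a multiple of $q_j$ by a factor in $[1,10]$. Moreover, $\abs{Q(0)-P}\le h$ and $\abs{Q'(s)-Q'(0)}\le Cs^{1/2}$. For $s\ge Kh/2$ we thus have
\begin{equation*}
\frac{Q(s)-P}{sQ'(0)}=1+O(\eps_h(s)),\qquad \frac{sQ'(s)}{Q(s)-P}=1+O(\eps_h(s)),
\end{equation*}
and these errors are small by the choice of $K$ and $\ell_*$. This part of the branch is therefore a polar graph:
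\begin{equation}\label{e:polar}
Q=P+rq_je^{i\gamma(r)},\qquad \abs\gamma+\abs{r\gamma'}\le C\eps_h(r),\qquad\frac{ds}s=(1+O(\eps_h(r)))\frac{dr}r .
\end{equation}
For the three unit speed branches, one more differentiation gives $(s\p_s)^2\log(Q-P)=O(\eps_h+s\abs\kappa)$. Their functions $\gamma_0,\gamma_+,\gamma_-$ consequently satisfy
\begin{equation}\label{e:polar2}
\int_{Kh}^{2\ell}\abs{r^2\gamma_j''}^2\frac{dr}r\le C .
\end{equation}

In the rest of this section, $X\in\mc U$ is embedded, \eqref{e:scale} holds, and $(u,\sigma)$ is as in item (2) of Definition \ref{d:sol}. We write $v=u\circ X$ and $D=\norm{\nabla u}$. We also assume
\begin{equation}\label{e:inext}
\norm v_{L^4}\le CD,\qquad \p_s(\tau\cdot v)=\kappa\,n\cdot v .
\end{equation}
By Lemma \ref{l:trace}, an energy solution satisfies \eqref{e:inext} at almost every time.

\subsection{Determination of the Tension}
Set $\lambda=\sigma+\kappa^2/2$. We need two special cases of \eqref{e:weak}. If $\phi\circ X=G\tau$ with $G\in H^1$, then $\p_s(\phi\circ X)=G'\tau+G\kappa n$. Since $\kappa\in H^1_0$, we obtain
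\begin{equation}\label{e:tang}
\int\nabla u:\nabla\phi\,dx=-\int_0^L\lambda G'\,ds .
\end{equation}
Next, suppose that near each $s$ the trace $\phi\circ X$ agrees with $W\circ X$ for a smooth divergence free field $W$. Write $\p_\tau W=\nabla W\,\tau$ and $\p_\tau^2W=\nabla^2W(\tau,\tau)$. Then $\p_s(n\cdot\p_\tau W)=n\cdot\p^2_\tau W-2\kappa\,\tau\cdot\p_\tau W$, and integration by parts gives
\begin{equation}\label{e:smooth}
\int\nabla u:\nabla\phi\,dx=-\int_0^L\Big[\Big(\lambda-\frac52\kappa^2\Big)\tau\cdot\p_\tau W+\kappa\,n\cdot\p_\tau^2W\Big]ds .
\end{equation}

\begin{proposition}\label{p:tension}
Let $J_\ell=\{s:\ell\le\abs{X(s)-P}\le2\ell\}$. Then
\begin{equation*}
\norm\lambda_{L^2(J_\ell)}\le C(1+D).
\end{equation*}
\end{proposition}

\begin{proof}
Let $\rho(s)=\min(s,\abs{s-s_1})$. If $G\in H^1$ vanishes where $\rho\le\ell/4$, then \eqref{e:tang} and Lemma \ref{l:ext} give
\begin{equation}\label{e:lam}
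\abs{\int_0^L\lambda G'\,ds}\le C\abs{\log\ell}\big(\norm G_\infty+\norm{\rho^{1/2}G'}\big)D .
\end{equation}
Use this first with $\ell_*$ in place of $\ell$ and with $G\in H^1_0(J_*)$. It yields $\norm{\lambda-\bar\lambda}_{L^2(J_*)}\le CD$, where $\bar\lambda$ is the mean of $\lambda$ on $J_*$.

To determine $\bar\lambda$, we use that $X_*(J_*)$ is not an arc of constant curvature. Choose a smooth bump $\psi_*$, supported in a small disk about an interior point of this arc at which $\kappa_*'\neq0$. For $W_*=\nabla^\perp\psi_*$ we have
\begin{equation*}
\int_0^L\tau_*\cdot\p_s(W_*\circ X_*)\,ds=\int_0^L\kappa_*'\,\psi_*(X_*)\,ds\ne0 .
\end{equation*}
Let $W=W_*(\cdot-P)$. If $\delta_*$ is small, then $W\circ X$ is supported in $J_*$ and $\abs{\int\tau\cdot\p_\tau W\,ds}\ge c$. Now \eqref{e:smooth} with $\phi=W$ gives $\abs{\bar\lambda}\le C(1+D)$.

The set $J_\ell$ consists of three intervals, on which $\ell/2\le\rho\le4\ell$. Let $g\in L^2$ be supported in one of them, and let $G(0)=0$. If the interval lies in $(s_1,L)$, take $G'=g$. If it lies in $(0,s_1)$, take $G'=g-\abs{J_*}^{-1}(\int g)\mathbf 1_{J_*}$. In both cases $G$ vanishes where $\rho\le\ell/4$, and $\norm G_\infty+\norm{\rho^{1/2}G'}\le C\ell^{1/2}\norm g$. By \eqref{e:lam} and the bound on $\bar\lambda$,
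\begin{equation*}
\abs{\int\lambda g\,ds}\le C\ell^{1/2}\abs{\log\ell}\,(1+D)\norm g\le C(1+D)\norm g .\qedhere
\end{equation*}
\end{proof}

\subsection{A Hardy Inequality}
By \eqref{e:inext}, the function $\tau\cdot v$ is absolutely continuous and bounded by $CD$. Define $U\in\C$ by
\begin{equation*}
\tau_0\cdot U=(\tau\cdot v)(0),\qquad\tau_1\cdot U=(\tau\cdot v)(s_1).
\end{equation*}
Then $\abs U\le CD$. Set
\begin{equation*}
m(r)=\sup_{\abs{z-P}=r}\abs{u(z)-U},\qquad I_j=\int_h^\ell\big(u(P+rq_j)-U\big)\frac{dr}r\quad(j=0,+,-).
\end{equation*}
The function $m$ is defined for almost every $r$.

\begin{proposition}\label{p:hardy}
We have
\begin{equation}\label{e:hardy}
\int_h^{r_*}m(r)^2\frac{dr}r\le CD^2,\qquad\abs{\tau_1\cdot I_\pm}\le CD .
\end{equation}
Furthermore, every branch $Q$ of type $j$ satisfies
\begin{equation}\label{e:branch}
\int_0^\ell\frac{\abs{u(Q(s))-U}^2}{s+h}ds\le CD^2,\qquad\int_h^\ell\big(u(Q(s))-U\big)\frac{ds}s=I_j+O(D).
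\end{equation}
\end{proposition}

\begin{proof}
We have $\p_s(\tau\cdot(v-U))=\kappa\,n\cdot(v-U)$, and the right side is bounded by $CD$ in $L^{4/3}$. Hence
\begin{equation}\label{e:holder}
\abs{\tau\cdot(v-U)}(s)\le CD\,\rho(s)^{1/4}.
\end{equation}
Let $\varrho(r)^2=\int_0^{2\pi}\abs{\p_\vt u}^2d\vt$, so that $\int\varrho^2\,dr/r\le D^2$. On the circle of radius $r$, the values of $u$ at two points separated by an angle $\gamma$ differ by at most $\abs\gamma^{1/2}\varrho(r)$. For $h<r<r_*$, this circle meets both the stem and the wall, at points where $\rho\le Cr$. The tangents at these two points are uniformly independent. Therefore \eqref{e:holder} gives
\begin{equation*}
m(r)\le C\big(\varrho(r)+Dr^{1/4}\big),
\end{equation*}
which proves the first estimate in \eqref{e:hardy}.

In particular, the mean of $u-U$ over $\{h<r<2h\}$ is $O(D)$. The Poincar\'e and trace inequalities at scale $h$ then give $\int_0^{Kh}\abs{u(Q)-U}^2ds\le ChD^2$. For $s\ge Kh$, we change variables by \eqref{e:polar} and use $\abs{u(Q)-U}\le m(r)$. This proves the first estimate in \eqref{e:branch}.

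For the second, the range $h<s<Kh$ contributes $O(D)$. On the remaining range we again use \eqref{e:polar}. Replacing $ds/s$ by $dr/r$ and $u(Q)$ by $u(P+rq_j)$ costs at most
\begin{equation*}
C\int_h^{r_*}\big(\eps_hm+\eps_h^{1/2}\varrho\big)\frac{dr}r\le CD,
\end{equation*}
by \eqref{e:eps}. The resulting range of $r$ differs from $(h,\ell)$ by a set of bounded measure for $dr/r$, which costs another $O(D)$.

Finally, along $Q(s)=X(s_1\pm s)$, estimate \eqref{e:holder} gives
\begin{equation*}
\abs{\tau_1\cdot(u(Q)-U)}\le CDs^{1/4}+Cs^{1/2}\abs{u(Q)-U}.
\end{equation*}
Together with \eqref{e:branch}, this proves the bound on $\tau_1\cdot I_\pm$.
\end{proof}

\subsection{Testing with a Corner Flow}
For an angle $a\in(0,\pi)$, define the positive definite matrices
\begin{equation*}
M_+=\int_0^ae_r\otimes e_r\,d\vt,\qquad M_-=\int_a^\pi e_r\otimes e_r\,d\vt,
\end{equation*}
and put
\begin{equation*}
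w(a)=(M_+^{-1}+M_-^{-1})^{-1}i,\qquad b_\pm(a)=M_\pm^{-1}w(a),\qquad\beta_\pm(a)=i\cdot b_\pm(a).
\end{equation*}
Here $i$ stands for the vector $(0,1)$. These are smooth functions of $a$, and
\begin{equation}\label{e:beta}
b_++b_-=i,\qquad\beta_++\beta_-=1,\qquad i\cdot w(a)>0 .
\end{equation}
Consider the field that depends only on $\vt$ and is given by
\begin{equation}\label{e:taylor}
\int_0^\vt(b_+\cdot e_r)e_r\,d\vt'\ \text{ on }[0,a],\qquad\int_\vt^\pi(b_-\cdot e_r)e_r\,d\vt'\ \text{ on }[a,\pi],\qquad0\ \text{ on }[\pi,2\pi].
\end{equation}
It is continuous in $\vt$ and equals $w(a)$ at $\vt=a$. This is the flow of \cite{T} for a scraper moving with velocity $w(a)$. We have chosen this velocity so that the force on the scraper is normal to the wall.

Now take $a=\alpha_0-\alpha_1$, rotate the field \eqref{e:taylor} by the angle $\alpha_1$, center it at $P$, and call the result $\phi_T$. It equals $w=\tau_1w(a)$ on the ray in the direction $q_0$ and vanishes on the rays in the directions $q_\pm$. Since $\p_\vt\phi_T$ is parallel to $e_r$, we have
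\begin{equation*}
\phi_T=\nabla^\perp(rf(\vt)),\qquad f=\phi_T\cdot e_\vt,\qquad\curl\phi_T=\frac{B\cdot e_r}r .
\end{equation*}
Here $B=-\tau_1b_+$ in the sector from $q_+$ to $q_0$, $B=\tau_1b_-$ in the sector from $q_0$ to $q_-$, and $B=0$ in the remaining half-plane.

Decompose $w=w_0-w_1$ with $w_j$ parallel to $n_j$. Fix a smooth cutoff $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let
\begin{equation*}
A_j(z)=w_j\cdot i(z-P),\qquad W_j=\nabla^\perp\big(\chi(r/\ell)A_j\big)\qquad(j=0,1).
\end{equation*}
Then $W_j=w_j$ for $r\le\ell$, and $\abs{\nabla^kW_j}\le C\ell^{-k}$ for $k\le 3$. On the line through $P$ in the direction $\tau_j$,
\begin{equation}\label{e:line}
W_j(P+x\tau_j)=\omega(x/\ell)\,w_j,\qquad\omega(x)=\big(x\chi(\abs x)\big)' .
\end{equation}

\begin{proposition}\label{p:test}
There is an admissible field $\phi$, supported in $\{r\le2\ell\}$, that equals $W_0$ on the stem and $W_1$ on the wall, and satisfies
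\begin{equation}\label{e:test}
\int\nabla u:\nabla\phi\,dx=\sum_\pm\beta_\pm(\alpha_0-\alpha_1)\,n_1\cdot(I_0-I_\pm)+O(D).
\end{equation}
\end{proposition}

\begin{proof}
We first adapt the stream function $rf$ to the actual curve. Fix smooth functions $\zeta_0,\zeta_+,\zeta_-$ of $\vt$ with disjoint supports, equal to $1$ near $\alpha,0,\pi$ respectively. Let $A=A_0-A_1=r\,w\cdot e_\vt$ and $\wt f=f-\zeta_0\,w\cdot e_\vt$. The function $\wt f$ is in $W^{2,\infty}$ and is smooth up to the ends of each of the three sectors. Both $\wt f$ and $\wt f'$ vanish in the directions $q_0,q_+,q_-$. For $Kh\le r\le2\ell$, set
\begin{equation*}
\psi_{\rm out}=\zeta_0A+r\wt f(\vt-\gamma),\qquad\gamma(r,\vt)=\sum_j\zeta_j(\vt)\gamma_j(r).
\end{equation*}
This $C^1$ function agrees to first order with $A$ on the stem and with $0$ on the wall. By \eqref{e:polar}, we have $\abs{\psi_{\rm out}}\le Cr$, $\abs{\nabla\psi_{\rm out}}\le C$, and
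\begin{equation*}
r\abs{\nabla^2(\psi_{\rm out}-rf)}\le C\Big(\eps_h(r)+\sum_j\abs{r^2\gamma_j''}+\big|\wt f''(\vt-\gamma)-\wt f''(\vt)\big|\Big).
\end{equation*}
Since $\wt f''$ is piecewise Lipschitz, the square of the last term has integral at most $C\eps_h(r)$ in $\vt$. Thus \eqref{e:eps} and \eqref{e:polar2} give
\begin{equation}\label{e:H2}
\norm{\nabla^2(\psi_{\rm out}-rf)}_{L^2(Kh<r<2\ell)}\le C .
\end{equation}

By \eqref{e:sep}, there is a smooth function $\chi_h$ on $\{r\le2Kh\}$ that equals $1$ near the stem and $0$ near the wall, with $\abs{\nabla^k\chi_h}\le Ch^{-k}$ for $k\le2$. Define $\phi=\nabla^\perp\psi$, where
\begin{equation*}
\psi=\chi\Big(\frac r\ell\Big)\Big[\chi\Big(\frac r{Kh}\Big)\chi_hA+\Big(1-\chi\Big(\frac r{Kh}\Big)\Big)\psi_{\rm out}+A_1\Big].
\end{equation*}
The bracket agrees to first order with $A_0$ on the stem and with $A_1$ on the wall. Hence $\phi$ has the stated trace and is admissible.

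By \eqref{e:hardy}, there are $r'\in(Kh,2Kh)$ and $r''\in(\ell/2,\ell)$ with $m(r')+m(r'')\le CD$. Each of the regions $\{r<2Kh\}$ and $\{\ell/2<r<2\ell\}$ contributes $O(1)$ to $\norm{\nabla^2\psi}$. Together with \eqref{e:H2}, this shows that $\curl\phi-\mathbf 1_{\{r'<r<r''\}}\curl\phi_T$ is $O(1)$ in $L^2$. Since both $u$ and $\phi$ are divergence free,
\begin{equation*}
\int\nabla u:\nabla\phi\,dx=\int\curl u\,\curl\phi\,dx=\int_{r'}^{r''}\!\!\int_0^{2\pi}(B\cdot e_r)\curl u\,d\vt\,dr+O(D).
\end{equation*}
From $\curl u=e_\vt\cdot\p_ru-r^{-1}e_r\cdot\p_\vt u$ and $0=e_r\cdot\p_ru+r^{-1}e_\vt\cdot\p_\vt u$, we get
\begin{equation*}
(B\cdot e_r)\curl u=(iB)\cdot\p_ru-r^{-1}B\cdot\p_\vt u .
\end{equation*}
The integral of the first term is bounded by $C(m(r')+m(r''))$. We integrate the second term in $\vt$ over each sector, and then replace $(r',r'')$ by $(h,\ell)$ using \eqref{e:hardy}. The result is
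\begin{equation*}
\int\nabla u:\nabla\phi\,dx=\sum_\pm(\tau_1b_\pm)\cdot(I_0-I_\pm)+O(D).
\end{equation*}
By \eqref{e:beta}, $\tau_1b_\pm=\beta_\pm n_1\pm(\re b_+)\tau_1$. The tangential parts add up to $(\re b_+)\,\tau_1\cdot(I_--I_+)$, which is $O(D)$ by \eqref{e:hardy}.
\end{proof}

\section{Formation of Contact}\label{s:contact}

\subsection{The Gap Functional}
We show that the sum in \eqref{e:test} is a time derivative, up to $O(D)$. With the notation \eqref{e:Qpm}, define
\begin{gather*}
d_\pm(s)=\im X(s)-\eta(x_\pm(s)),\qquad z_\pm(s)=\frac{2d_\pm(s)-d_\pm(2s)}s,\\
\wh\alpha_0(s)=\arg\big(X(2s)-X(s)\big),\qquad\wh\alpha_1(s)=\arctan\frac{d_-(s)-d_+(s)}{4s},\\
a_\pm(s)=\beta_\pm(\wh\alpha_0-\wh\alpha_1)\cos\wh\alpha_1 .
\end{gather*}
Thus $sz_\pm$ is the gap as extrapolated from scale $s$, and $\wh\alpha_0,\wh\alpha_1$ are the directions of the stem and the wall at that scale. Fix an odd function $\Phi\in C_c^\infty(-2,2)$ with $\Phi(z)=z$ for $\abs z\le1$ and $\Phi(z)\ge0$ for $z\ge0$. Set
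\begin{equation*}
\Psi(X)=\int_0^\ell\sum_\pm a_\pm(s)\,\Phi(z_\pm(s))\,ds .
\end{equation*}
We write $\norm\kappa_{(\ell)}$ for the $L^2$ norm of $\kappa$ on $\{s:\abs{X(s)-P}\le10\ell\}$.

\begin{proposition}\label{p:gap}
Let $X$ be an energy solution on $[0,T]$ that stays in $\mc U$ and satisfies \eqref{e:scale} with a fixed $\ell$. Then
\begin{equation}\label{e:Psibound}
-C\ell^{3/2}\norm\kappa_{(\ell)}\le\Psi\le C\ell^{3/2}\norm\kappa_{(\ell)}+C(h\ell)^{1/2}.
\end{equation}
Moreover, $\Psi$ is absolutely continuous in time, and for almost every $t$,
\begin{equation}\label{e:dPsi}
\frac{d\Psi}{dt}=\int\nabla u:\nabla\phi\,dx+O(D),
\end{equation}
where $\phi$ is the field given by Proposition \ref{p:test} at time $t$.
\end{proposition}

\begin{proof}
We have $d_\pm(0)=h$ and $\norm{d_\pm''}_{L^2(0,2\ell)}\le C\norm\kappa_{(\ell)}$. For $0<s\le\ell$, Taylor's formula gives
\begin{equation}\label{e:z}
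z_\pm=\frac hs+O\big(\norm\kappa_{(\ell)}s^{1/2}\big),\qquad\wh\alpha_j=\alpha_j+O(s^{1/2}).
\end{equation}
By \eqref{e:beta}, $a_++a_-=\cos\wh\alpha_1\in(0,1]$. Also $0\le\Phi(h/s)\le C(h/s)^{1/2}$. This proves \eqref{e:Psibound}.

Differentiating the relation $\im X=\eta(\re X,t)$ on the wall, we find $\p_t\eta=(i-\eta')\cdot u$. Hence
\begin{equation}\label{e:dd}
\p_td_\pm(s)=\big(i-\eta'(x_\pm(s))\big)\cdot\big(u(X(s))-u(Q_\pm(s))\big).
\end{equation}
This identity holds in $L^2$ in $(s,t)$. Indeed, after mollifying $X$ in time, it holds classically, with $u$ replaced by the material velocity at the two points. The mollified curves converge in $C([0,T];C^1)$ and their velocities converge in $L^2$. The maps from $s$ to the material coordinate of $Q_\pm(s)$ are uniformly bi-Lipschitz and converge uniformly, so we may pass to the limit.

Since $\ell_*$ is small, \eqref{e:z} shows that $z_\pm>2$ for $s<h/3$, so the integrand of $\Psi$ vanishes there. The continuous function $h(t)$ has a positive minimum on $[0,T]$. It follows that $\Psi$ is absolutely continuous, with
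\begin{equation*}
\frac{d\Psi}{dt}=\int_{h/3}^\ell\sum_\pm\big[a_\pm\Phi'(z_\pm)\,\p_tz_\pm+\Phi(z_\pm)\,\p_ta_\pm\big]ds .
\end{equation*}
Let $V(s)$ be the sum of $\abs{u-U}$ over the six points $X(s)$, $X(2s)$, $Q_\pm(s)$, $Q_\pm(2s)$. By \eqref{e:dd} and \eqref{e:branch},
\begin{equation*}
\abs{\p_tz_\pm}+\abs{\p_ta_\pm}\le C\frac{V(s)}s,\qquad\int_{h/3}^\ell V^2\frac{ds}s\le CD^2 .
\end{equation*}
By \eqref{e:eps}, any coefficient of size $O(\eps_h(s))$ therefore contributes $O(D)$, and so does the range $h/3<s<h$. Abbreviate $\beta_\pm=\beta_\pm(\alpha_0-\alpha_1)$. By \eqref{e:z}, up to errors $O(\eps_h(s))$ we may replace
\begin{equation*}
\Phi(z_\pm)\ \text{by }0,\qquad\Phi'(z_\pm)\ \text{by }1,\qquad a_\pm\ \text{by }\beta_\pm\cos\alpha_1,\qquad i-\eta'\ \text{by }\frac{n_1}{\cos\alpha_1}.
\end{equation*}
Up to $O(D)$, the derivative $d\Psi/dt$ thus equals
\begin{equation*}
\sum_\pm\beta_\pm\,n_1\cdot\int_h^\ell\Big[2\big(u(X(s))-u(Q_\pm(s))\big)-\big(u(X(2s))-u(Q_\pm(2s))\big)\Big]\frac{ds}s .
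\end{equation*}
By \eqref{e:branch}, the integral is $2(I_0-I_\pm)-(I_0-I_\pm)+O(D)$. Comparing with \eqref{e:test}, we obtain \eqref{e:dPsi}.
\end{proof}

\subsection{A Configuration with a Large Contact Force}
Let $F\ge1$. Choose $0<r_0\le\min(F^{-2},\ell_*/2)$ with $Fr_0$ small, and put $r_1=e^{-F^2}r_0$. Define
\begin{equation*}
k(s)=\frac{\mathbf 1_{(r_1,r_0)}(s)}{F^2s},\qquad\mu(s)=\mathbf 1_{(0,\infty)}(s)\int_s^\infty k\,ds' .
\end{equation*}
Then $\int k\,ds=1$, $\mu=1$ on $(0,r_1)$, and
\begin{equation}\label{e:k}
\int k(s)^2\,s\,ds=F^{-2}.
\end{equation}
Let $\Lambda(s)=\chi(s/r_*)\int_0^s(s-s')\mu(s')\,ds'$, which vanishes for $s\le0$. We define $X^\flat\in\mc C$ by $X^\flat(0)=0$ and
\begin{equation*}
\theta^\flat(s)=\theta_*(s)+F\cos\alpha\,\Lambda(s)-F\Lambda(s-s_*)+c_1\xi_1(s)+c_2\xi_2(s),
\end{equation*}
where $c_1,c_2=O(Fr_0)$ are given by Lemma \ref{l:close} with $Z=0$. Thus $X^\flat$ is a T-configuration, and
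\begin{equation}\label{e:near}
\norm{X^\flat-X_*}_{H^2}\le CFr_0 .
\end{equation}
In particular, $X^\flat$ satisfies the inequalities defining $\mc U$ strictly. The angle $\theta^\flat$ agrees with $\theta_*$ at $0$ and $s_*$. The curvature $\kappa^\flat$ is Lipschitz, vanishes at $0$ and $L$, and satisfies
\begin{equation}\label{e:kflat}
\kappa^\flat(s)=Fs\cos\alpha\quad(0\le s\le r_1),\qquad\kappa^\flat(s_*+s)=-F\max(s,0)\quad(\abs s\le r_1).
\end{equation}

\begin{lemma}\label{l:N}
Let $\wt\mu(s)=\mu(s-s_*)-\mu(s)$. There is a Lipschitz function $N_1$ with $N_1(0)=N_1(L)=0$ and $\abs{N_1'}\le C$ such that $N^\flat=iF\wt\mu+N_1$ satisfies $N^\flat\cdot n^\flat=-\p_s\kappa^\flat$.
\end{lemma}

\begin{proof}
We have $\p_s\kappa^\flat=-F\wt\mu\cos\theta_*+R$, where $R$ vanishes near $0$, $s_*$, $L$ and $\norm R_{C^1}\le C$. Since $i\cdot n_*=\cos\theta_*$, we may take
\begin{equation*}
N_1=iF\wt\mu\,\big(e^{i(\theta^\flat-\theta_*)}-1\big)-Rn^\flat .
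\end{equation*}
At the points $s$ and $s_*+s$ with $0<s<r_0$, we have $\abs{\theta^\flat-\theta_*}\le Fr_0s$, $\abs{\kappa^\flat}\le Fr_0$ and $\abs{\wt\mu'}\le1/s$. The first term of $N_1$ is therefore continuous, vanishes at both ends, and has derivative at most $2F^2r_0\le2$ in modulus.
\end{proof}

Now let $X_0\in\mc C$ be embedded, and put
\begin{equation*}
\delta=\norm{X_0-X^\flat}_{H^2}>0,\qquad T=\delta^{1/2}.
\end{equation*}
Suppose that $X$ is an energy solution on $[0,T]$ with initial value $X_0$. We write $C_\flat$ for constants that may depend on $F$ and $r_0$. The notation $o(\cdot)$ refers to the limit $\delta\to0$ with $F$ and $r_0$ fixed, uniformly in $t\in[0,T]$ and in the solution. It is essential that the constant $C$ below does not depend on $F$ or $r_0$.

\begin{proposition}\label{p:short}
If $\delta$ is sufficiently small, depending on $F$ and $r_0$, then for all $t\in[0,T]$ we have $X(t)\in\mc U$ and
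\begin{gather}
\mc R(t):=\int_0^tD^2dt'+\frac12\norm{\kappa-\kappa^\flat}^2\le CT,\label{e:R}\\
\norm{\theta-\theta^\flat}_\infty+h+\abs{s_1-s_*}=o(T^{1/2}).\label{e:small}
\end{gather}
\end{proposition}

\begin{proof}
Let $Y=X-X^\flat$ and $Z=X(0)-X(s_*)=Y(0)-Y(s_*)$. By Lemma \ref{l:trace},
\begin{equation}\label{e:Y}
\norm Y\le\delta+C(T\mc R)^{1/2}.
\end{equation}
By \eqref{e:energy}, $\mc R$ and $\norm{\p_s^2Y}$ are bounded, so interpolation gives $\norm Y_{C^1}=o(1)$. Hence $X(t)\in\mc U$, and
\begin{equation}\label{e:Z}
h+\abs{s_1-s_*}\le C\abs Z\le C\norm{\theta-\theta^\flat}_\infty=o(1).
\end{equation}
For every $\eps>0$ we have $\norm{\p_sY}_\infty\le\eps\norm{\p_s^2Y}+C_\eps\norm Y$. Also $\norm{\p_s^2Y}\le\norm{\kappa-\kappa^\flat}+C\norm{\p_sY}_\infty$. Together with \eqref{e:Y} and $\delta=T^2$, these inequalities give
\begin{equation}\label{e:interp}
\norm{\theta-\theta^\flat}_\infty^2=o(1)\,(\mc R+T).
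\end{equation}

We expand the energy about $\kappa^\flat$ in \eqref{e:energy}, integrate by parts, and use Lemma \ref{l:N}. Since $\p_sY=(\theta-\theta^\flat)n^\flat+O(\abs{\theta-\theta^\flat}^2)$, we obtain
\begin{equation}\label{e:convex}
\mc R\le C\delta+\int_0^L\p_s\kappa^\flat\,(\theta-\theta^\flat)\,ds\le C\delta-\int_0^LN^\flat\cdot\p_sY\,ds+C_\flat\norm{\theta-\theta^\flat}_\infty^2 .
\end{equation}
Another integration by parts gives
\begin{equation*}
-\int_0^LN^\flat\cdot\p_sY\,ds=\int_0^LN_1'\cdot Y\,ds-F\im Z+F\im\int k(s)\big(Y(s)-Y(s_*+s)\big)ds .
\end{equation*}
The first term is at most $C\norm Y$.

For the second term, we use that the tip is above the wall. Since $\theta^\flat$ is Lipschitz and $\theta^\flat(s_*)=0$, estimate \eqref{e:Z} gives $\abs\theta\le C_\flat\norm{\theta-\theta^\flat}_\infty$ between $s_1$ and $s_*$. As $h>0$,
\begin{equation*}
-\im Z=-h+\int_{s_1}^{s_*}\sin\theta\,ds\le C_\flat\norm{\theta-\theta^\flat}_\infty^2 .
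\end{equation*}

For the third term, \eqref{e:Z} allows us to assume $4Kh+\abs{s_1-s_*}\le r_1/2$. Apply \eqref{e:branch} with $\ell=\ell_*$ to the branches $X(s)$ and $X(s_1+s)$. Together with \eqref{e:k}, it gives
\begin{equation*}
F\int k(s)\abs{v(s)-v(s_*+s)}ds\le\Big(\int_{r_1}^{r_0}\abs{v(s)-v(s_*+s)}^2\frac{ds}s\Big)^{1/2}\le CD .
\end{equation*}
Since $\p_tY=v$, the third term is at most $C_\flat\delta+C(T\mc R)^{1/2}$.

Inserting these bounds and \eqref{e:interp} into \eqref{e:convex}, we find
\begin{equation*}
\mc R\le C(T\mc R)^{1/2}+o(1)(\mc R+T).
\end{equation*}
This proves \eqref{e:R}. Then \eqref{e:small} follows from \eqref{e:interp} and \eqref{e:Z}.
\end{proof}

\subsection{Proof of Self-Contact}
\begin{proof}[Proof of Theorem \ref{t:main}]
We keep the setting of Proposition \ref{p:short}, and show that it is contradictory when $F$ is large and $\delta$ is small. Choose $\ell$ by
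\begin{equation*}
\ell^{3/2}=F^{-1/3}T^{1/2}.
\end{equation*}
By \eqref{e:small}, $h+\abs{s_1-s_*}=o(\ell^{3/2})$, so \eqref{e:scale} holds on $[0,T]$. By \eqref{e:kflat} and \eqref{e:R},
\begin{equation}\label{e:kloc}
\norm\kappa_{(\ell)}\le CT^{1/2}+CF\ell^{3/2}\le CF^{2/3}T^{1/2}.
\end{equation}
At $t=0$ we have $h\le C\delta=CT^2$. Hence \eqref{e:Psibound} gives
\begin{equation}\label{e:lower}
\Psi(X(T))-\Psi(X(0))\ge-CF^{1/3}T .
\end{equation}

We next evaluate the right side of \eqref{e:dPsi} by \eqref{e:smooth}, with $W=W_0$ on the stem and $W=W_1$ on the wall. The integrand is supported in $J_\ell$. On $J_\ell$, the stem and the wall lie within distance $C\ell^{3/2}$ of the corresponding lines in \eqref{e:line}, and $\abs{\tau-\tau_j}\le C\ell^{1/2}$. On those lines $\tau_j\cdot\p_{\tau_j}W_j=0$, because $w_j$ is orthogonal to $\tau_j$. Thus $\abs{\tau\cdot\p_\tau W}\le C\ell^{-1/2}$. Proposition \ref{p:tension} and \eqref{e:kloc} now give
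\begin{equation*}
\abs{\int\Big(\lambda-\frac52\kappa^2\Big)\tau\cdot\p_\tau W\,ds}\le C(1+D)+C\ell^{-1/2}\norm\kappa_{(\ell)}^2\le C(1+D)+o(1).
\end{equation*}
By \eqref{e:R},
\begin{equation*}
\abs{\int(\kappa-\kappa^\flat)\,n\cdot\p_\tau^2W\,ds}\le C\ell^{-3/2}T^{1/2}=CF^{1/3}.
\end{equation*}

It remains to compute the contribution of $\kappa^\flat$. By \eqref{e:small}, as $\delta\to0$ the rescaled curves $(X(\ell x)-P)/\ell$ and $(X(s_*+\ell x)-P)/\ell$ converge locally in $C^1$ to $xe^{i\alpha}$ and $x$. Also $\alpha_0\to\alpha$ and $\alpha_1\to0$. All these limits are uniform in $t$. We use \eqref{e:kflat}, \eqref{e:line} and $\int_0^\infty x\omega''(x)\,dx=\omega(0)=1$ to get
\begin{equation*}
-\int\kappa^\flat\,n\cdot\p_\tau^2W\,ds=-F\cos\alpha\,(n_0\cdot w_0)+F\,(n_1\cdot w_1)+o(1)=-F\,i\cdot w(\alpha)+o(1).
\end{equation*}
In the last step we used $i\cdot w_j=\cos\alpha_j\,(n_j\cdot w_j)$ and $w_0-w_1\to w(\alpha)$.

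For small $\delta$, these estimates and \eqref{e:dPsi} show that
\begin{equation*}
\frac{d\Psi}{dt}\le-F\,i\cdot w(\alpha)+C\big(F^{1/3}+D\big)\qquad\text{for almost every }t\in(0,T).
\end{equation*}
By \eqref{e:R}, $\int_0^TD\,dt\le CT$. Integrating in time and comparing with \eqref{e:lower}, we arrive at
\begin{equation}\label{e:final}
F\,i\cdot w(\alpha)\le CF^{1/3}.
\end{equation}
Here $i\cdot w(\alpha)>0$ by \eqref{e:beta}, and $C$ depends only on $X_*$.

We now fix the parameters. First choose $F$ so large that \eqref{e:final} is false. Then choose $r_0$ so small that the distance in \eqref{e:near} is less than $\eps/2$. We have shown that there is $\delta_0>0$ such that no curve in
\begin{equation*}
\mc O=\{X_0\in\mc C:X_0\text{ is embedded},\ \norm{X_0-X^\flat}_{H^2}<\delta_0\}
\end{equation*}
is the initial value of an energy solution on $[0,\delta_0^{1/2}]$. We may take $\delta_0\le\min(\eps/2,\eps^2)$. The set $\mc O$ is open. It is nonempty, because Lemma \ref{l:close}, applied to $X^\flat$ with $Z=ih_0$, produces curves arbitrarily close to $X^\flat$ with gap $h_0>0$. This proves the first item.

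Let $X$ be the maximal solution starting from $X_0\in\mc O$. By \eqref{e:energy} and Lemma \ref{l:trace}, it belongs to $L^\infty(0,T_{\max};H^2)\cap H^1(0,T_{\max};L^2)$. It therefore has a limit in $C^1$ as $t\to T_{\max}$. Since $T_{\max}\le\delta_0^{1/2}$, the first step in the proof of Proposition \ref{p:short} shows, for small $\delta_0$, that the solution and its limit lie in $\mc U$. The gap of the limit is nonnegative. If it were positive, then $\abs{X(t)}_*$ would be bounded below on $[0,T_{\max})$, contrary to Theorem \ref{t:zhou}. So the gap is zero, and the limit is a T-configuration.
\end{proof}

\section{Sharpness of the Energy Threshold}\label{s:threshold}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
If $X\in\mc C$ is not embedded, it contains an arc of length at most $L$ whose endpoints coincide. Then $E(X)\ge E_*$ by \eqref{e:miura}. For $E_1<E_*$, the set $\{X\in\mc C:X(0)=0,\ E(X)\le E_1\}$ thus consists of embedded curves. It is compact in $C^1$, so $\abs X_*$ has a positive minimum on it.

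Let $X_0$ be embedded with $E(X_0)\le E_*$. If the energy of the solution is constant, then $D=0$ and the solution is stationary. Otherwise $E(X(t))\le E_1<E_*$ from some time on. In both cases $\inf_t\abs{X(t)}_*>0$, and Theorem \ref{t:zhou} gives the first item.

For the second item, take a lobe of the figure-eight elastica of length $s_*<L$, and continue it beyond $s=s_*$ by a straight segment of length $L-s_*$. The ends of the lobe meet transversally, so for $s_*$ close to $L$ this is a T-configuration $X_*$. Its energy $\varpi^*/(2s_*)$ is then less than $E_*+\eps$. Since $E$ is continuous on $\mc C$, the claim follows from Theorem \ref{t:main}.
\end{proof}

\section{Conclusion and Future Outlook}\label{s:conclusion}
Theorem \ref{t:main} shows that viscosity and the no-slip condition do not prevent an unforced open filament from touching itself, and that this behavior persists under small changes of the initial data. The breakdown allowed by the continuation criterion of \cite{Z} therefore does occur. Theorem \ref{t:threshold} shows that it occurs at energies arbitrarily close to the least energy of a curve with a double point.

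Several questions remain. The rigid model suggests that the gap closes like $(T_{\max}-t)/\abs{\log(T_{\max}-t)}$, but our estimates are averaged in time and do not prove this rate. We have not constructed a continuation after contact, which would presumably involve a point force at the tip. We also do not know whether a global solution can approach self-contact as $t\to\infty$, or whether Theorem \ref{t:main} remains true when the fluid has inertia.

\appendix
\section{Traces and Extensions}\label{s:app}

\begin{lemma}\label{l:trace}
Let $X$ be an energy solution and $v=\p_tX$. For almost every $t$, we have $\norm v_{L^4}\le CD$ and $\p_s(\tau\cdot v)=\kappa\,n\cdot v$ in the sense of distributions. The constant depends only on $L$ and an upper bound for the energy.
\end{lemma}

\begin{proof}
Away from the filament, $u$ solves the homogeneous Stokes equations and is therefore biharmonic. Its means over the circles $\abs{z-X(0)}=r$, $r>L$, form a radial biharmonic function that tends to zero at infinity, so they vanish. The Poincar\'e inequality gives $\norm u_{H^1(B(X(0),2L))}\le CD$. The energy bound lets us divide the curve into a bounded number of graphs of slope at most one. The trace theorem on each of them proves the first claim.

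For the second, $\abs{\p_sX}=1$ implies $(\tau(t')+\tau(t))\cdot\p_s(X(t')-X(t))=0$. Hence, for $\zeta\in C_c^\infty(0,L)$,
\begin{equation*}
\int_0^L\p_s\big[\zeta\,(\tau(t')+\tau(t))\big]\cdot\frac{X(t')-X(t)}{t'-t}\,ds=0 .
\end{equation*}
As $t'\to t$, the first factor converges weakly in $L^2$. For almost every $t$, the second converges strongly. We obtain $\int\p_s(\zeta\tau)\cdot v\,ds=0$, as required.
\end{proof}

\begin{lemma}\label{l:ext}
Let $X\in\mc U$ be embedded, let $0<\ell\le\ell_*$, and let $\rho(s)=\min(s,\abs{s-s_1})$. If $G\in H^1(0,L)$ vanishes where $\rho\le\ell/4$, there is an admissible $\phi$ with $\phi\circ X=G\tau$ and
\begin{equation*}
\norm{\nabla\phi}\le C\abs{\log\ell}\big(\norm G_\infty+\norm{\rho^{1/2}G'}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Continue the curve a little beyond $s=L$ by a straight segment, and extend $G$ by a constant. Take $s_0\in[0,L]$ with $\rho(s_0)\ge\ell/4$, and let $l=c\rho(s_0)$ with $c$ small. Use coordinates centered at $X(s_0)$ and aligned with $\tau(s_0)$. By \eqref{e:sep} and the closeness of $X-P$ to $X_*$ in $C^1$, the curve meets the square $(-3l,3l)^2$ in a single graph $y=\eta_0(x)$, with $\abs{\eta_0'}\le1/10$ and $\norm{\eta_0''}\le C$.

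We can cover $\{\rho\ge\ell/4\}$ by $O(\abs{\log\ell})$ intervals $(s_0-l,s_0+l)$, with a partition of unity whose derivatives are $O(1/l)$. It is thus enough to treat $G$ supported in one such interval, and to prove the bound without the logarithm.

Write $G\tau=b(x)(1+i\eta_0'(x))$. Then
\begin{equation*}
\norm b_\infty+l^{1/2}\norm{b'}\le C\big(\norm G_\infty+l^{1/2}\norm{G'}\big).
\end{equation*}
Let $j\in C_c^\infty(-1,1)$ have integral one, and set $S(x,y)=y\int j(\xi)\,b(x-\xi y)\,d\xi$. Integration by parts gives
\begin{equation*}
\p_xS=\int j'(\xi)\,b(x-\xi y)\,d\xi,\qquad\p_yS=-\int\xi j'(\xi)\,b(x-\xi y)\,d\xi .
\end{equation*}
Hence $\abs{\nabla S}\le C\norm b_\infty$ and $\norm{\nabla^2S(\cdot,y)}\le C\norm{b'}$ for each $y$. On $y=0$ we have $S=\p_xS=0$ and $\p_yS=b$. The function
\begin{equation*}
\psi(x,y)=-\chi\big(2\abs{y-\eta_0(x)}/l\big)\,S\big(x,y-\eta_0(x)\big)
\end{equation*}
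is supported in the square and satisfies $\norm{\nabla^2\psi}\le C(\norm b_\infty+l^{1/2}\norm{b'})$. The field $\phi=\nabla^\perp\psi$ equals $b(1+i\eta_0')=G\tau$ on the graph.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GKM} E. Garc\'ia-Ju\'arez, P.-C. Kuo and Y. Mori, \emph{The immersed inextensible interface problem in 2D Stokes flow}, arXiv:2405.02446.

\bibitem{GVH} D. G\'erard-Varet and M. Hillairet, \emph{Regularity issues in the problem of fluid structure interaction}, Arch. Ration. Mech. Anal. 195 (2010), 375--407.

\bibitem{GH} C. Grandmont and M. Hillairet, \emph{Existence of global strong solutions to a beam-fluid interaction system}, Arch. Ration. Mech. Anal. 220 (2016), 1283--1333.

\bibitem{H} M. Hillairet, \emph{Lack of collision between solid bodies in a 2D incompressible viscous flow}, Comm. Partial Differential Equations 32 (2007), 1345--1371.

\bibitem{KLMR} P.-C. Kuo, M.-C. Lai, Y. Mori and A. Rodenberg, \emph{The tension determination problem for an inextensible interface in 2D Stokes flow}, arXiv:2302.05062.

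\bibitem{Liu} Y. Liu, \emph{Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam}, arXiv:2610.22090.

\bibitem{M} T. Miura, \emph{Li--Yau type inequality for curves in any codimension}, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 216.

\bibitem{MMR} T. Miura, M. M\"uller and F. Rupp, \emph{Optimal thresholds for preserving embeddedness of elastic flows}, Amer. J. Math. 147 (2025).

\bibitem{T} G. I. Taylor, \emph{On scraping viscous fluid from a plane surface}, in Miszellaneen der Angewandten Mechanik, Akademie-Verlag, Berlin, 1962, 313--315.

\bibitem{Z} H. Zhou, \emph{Open inextensible filaments in planar Stokes flow: well-posedness, endpoint asymptotics, and straightening}, arXiv:2609.10480.

\end{thebibliography}

\end{document}
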